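\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Tight Bounds for Minimum Flow Decompositions and their Safe Paths in DAGs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Minimum Flow Decompositions}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{flow decomposition, safety, lower bounds, generating set}
\nolinenumbers
\hideLIPIcs

\usepackage{amsmath,amssymb}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\WSAT}{\mathsf{W[SAT]}}
\newcommand{\WP}{\mathsf{W[P]}}
\newcommand{\Wone}{\mathsf{W[1]}}

\begin{document}
\maketitle

\begin{abstract}
A flow on a directed acyclic graph (DAG) can be split into weighted paths in many ways, and applications such as RNA assembly ask for a decomposition with the fewest paths. Since even this need not be unique, they also ask for the \emph{safe} paths, which occur in every minimum decomposition. Kloster et al.\ [ALENEX18] showed how to find a decomposition into $k$ paths in time $2^{O(k^2)}$ times linear, and asked whether the exponent can be lowered to $o(k^2)$.

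We prove that it cannot, unless $\FPT=\WSAT$, which would collapse the whole W-hierarchy. The assumption is close to necessary, as the exponent \emph{can} be lowered if $\FPT=\WP$. More generally, for flow values of $\lambda$ bits we show that the optimal dependence on the parameters is $2^{\Theta(k\min\{k,\lambda\})}$. The same bound is optimal for safety. We report all maximal safe paths within it, with linear dependence on the number of edges, and the lower bound holds for testing a path of two edges even when a minimum decomposition is given.

Further, under the Satisfiability Hypothesis we exclude time $2^{O(k^{2-\varepsilon})}$ already on DAGs of width two, and show that exhaustive search is essentially optimal for the Generating Set problem. Finally, we prove that testing safety is $\Theta_2^p$-complete.
\end{abstract}

\section{Introduction}

Decomposing a flow into weighted source-to-sink paths is a basic step in network routing and in the assembly of biological sequences. In RNA assembly the vertices of a DAG stand for pieces of a gene, and the flow records how often consecutive pieces were observed together. The paths to be recovered are the transcripts, and their weights are the abundances. The usual model asks for a decomposition with as few paths as possible. This problem is NP-hard~\cite{Vatinlen08}, even when all flow values lie in $\{1,2,4\}$~\cite{Hartman12}. However, the number $k$ of paths is small in most biological instances~\cite{Kloster18}, so the main question about exact algorithms is how their running time must depend on $k$.

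Finding one optimum is not the end of the task. A flow can have many minimum decompositions, of which at most one describes the sample. Hence one would like to report just the parts on which all of them agree.

\subsection{Problem Definition and Related Work}

The problem $k$-FD asks whether a given flow has a decomposition into at most $k$ paths. Tomescu et al.~\cite{Tomescu15} gave a dynamic program whose running time also depends on the largest flow value. Kloster et al.~\cite{Kloster18} removed this dependence, solving $k$-FD in time $2^{O(k^2)}$ times linear, and left open whether $2^{o(k^2)}$ is possible. The routes of $k$ paths across a cut take only $O(k\log k)$ bits to describe, so the quadratic exponent comes entirely from the search for the weights.

The closest work to ours is that of Grigorjew et al.~\cite{Grigorjew24}, who restated this question and related it to \textsc{Generating Set}~\cite{Collins07}. There we are given a set $A$ of positive integers with maximum $M$, and we seek the fewest positive integers whose subset sums include $A$. They showed that this is a special case of flow decomposition on DAGs of width two. Thus a $2^{o(k^2)}$ algorithm would improve on the $M^{O(\log M)}$ exhaustive search for \textsc{Generating Set}. They left open whether that is possible. We know of no earlier lower bound for $k$-FD with an exponent superlinear in $k$.

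Following Tomescu and Medvedev~\cite{TM17}, a partial solution is \emph{safe} if it occurs in every solution. Khan et al.~\cite{Khan22} characterized the paths that occur in all flow decompositions, of any size, and Khan and Tomescu~\cite{KT22} enumerated them in optimal or near-optimal time. Dias et al.~\cite{Dias23} considered safety for \emph{minimum} decompositions, which is the notion used in this paper. They found that it recovers many more full transcripts. They computed it by repeatedly solving integer programs, and proved hardness by a Turing reduction from \textsc{Unique 3SAT}.

Lower bounds of the kind we seek were traditionally based on the Exponential Time Hypothesis (ETH). Recent manuscripts claim to refute ETH, and the weaker Satisfiability Hypothesis (SH) has been put forward in its place~\cite{SH26}. We use neither ETH nor these claims. Our main bound assumes only $\FPT\neq\WSAT$, which follows from $\FPT\neq\Wone$.

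\subsection{Our results}

Let $m$ be the number of edges and $\lambda$ the number of bits of the largest flow value.

\begin{enumerate}
\item \textbf{The quadratic exponent is optimal.} Unless $\FPT=\WSAT$, no algorithm solves $k$-FD in $2^{o(k^2)}m^{O(1)}$ time, even when $\lambda\le k$. This answers the question of Kloster et al. More generally, time $2^{o(k\lambda)}m^{O(1)}$ is excluded throughout the range from constant $\lambda$ to $\lambda=k$ (\Cref{thm:main}).

\begin{remark}
If $\FPT=\WP$, then $k$-FD does have a $2^{o(k^2)}(m\lambda)^{O(1)}$ algorithm (\Cref{cor:converse}). So the existence of such an algorithm lies between the collapses of $\WP$ and of $\WSAT$.
\end{remark}

\item \textbf{Optimal computation of safe paths.} We compute a minimum decomposition and all maximal safe paths in $2^{O(k\min\{k,\lambda\})}\lambda^{O(1)}m$ time, where $k$ is the optimum (\Cref{thm:algo}). The lower bound above also holds for testing one path of two edges, even if a minimum decomposition is part of the input.

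\item \textbf{Width two and Generating Set.} Under SH, neither problem can be solved in $2^{O(k^{2-\varepsilon})}m^{O(1)}$ time on DAGs of width two, and \textsc{Generating Set} cannot be solved in $2^{O((\log M)^{2-\varepsilon})}|A|^{O(1)}$ time (\Cref{thm:width}).

\item \textbf{Exact complexity of verification.} Deciding whether a path is safe is $\Theta_2^p$-complete (\Cref{thm:theta}).
\end{enumerate}

The algorithm extends the method of~\cite{Tomescu15,Kloster18}, and the main contribution is the lower bound. Its proof stores $\Theta(k^2)$ bits in the weights of $k$ paths and lets the graph run a branching program on them. The use of branching programs to weaken the assumption behind a lower bound is due to Abboud et al.~\cite{AHVW16}, in the context of edit distance.

\section{Preliminary}

A \emph{flow graph} is a DAG $G$ with a unique source $s$, a unique sink $t$, and a positive integer flow $f(e)$ on each of its $m$ edges, conserved at all other vertices. We allow parallel edges, which can be removed by subdivision. The largest flow value is $W$, and $\lambda=1+\lfloor\log_2W\rfloor$. The \emph{width} of $G$ is the least number of $s$-$t$ paths covering all edges. We write $[n]=\{1,\dots,n\}$.

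A \emph{decomposition} is a collection of $s$-$t$ paths with positive integer weights, such that the weights of the paths through each edge $e$ sum to $f(e)$. It is \emph{minimum} if it has the fewest paths. A path with at least one edge is \emph{safe} if it is a subpath of some path in every minimum decomposition. It is \emph{maximal} if no longer safe path contains it. Our hardness proofs also hold when the weights may be positive reals.

As is usual in parameterized complexity, $o(g(n))$ means $g(n)/\iota(n)$ for a computable, nondecreasing and unbounded function $\iota$. Recall that
\[\FPT\subseteq\Wone\subseteq\mathsf{W[2]}\subseteq\dots\subseteq\WSAT\subseteq\WP.\]
The class $\WSAT$ is defined by the complete problem of deciding whether a Boolean formula has a satisfying assignment with exactly $\kappa$ true variables, with parameter $\kappa$. The class $\WP$ is defined in the same way with circuits.

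\begin{theorem}[\cite{ADF95}, see also \cite{FG06}]\label{thm:adf}
Let $N$ denote the number of variables and $S$ the size of an instance.
\begin{enumerate}[(a)]
\item If satisfiability of Boolean formulas is decidable in $2^{o(N)}S^{O(1)}$ time, then $\FPT=\WSAT$.
\item If $\FPT=\WP$, then satisfiability of Boolean circuits is decidable in $2^{o(N)}S^{O(1)}$ time.
\end{enumerate}
\end{theorem}

We recall why (a) holds. Given a formula with $n$ variables, describe the $\kappa$ true ones by their indices, using $N=\kappa\lceil\log_2n\rceil$ bits. A formula of polynomial size checks that the indices are valid and distinct and that they satisfy the original formula. If $\iota(N)\ge\kappa$, then $2^{N/\iota(N)}\le2n$. Otherwise $N$ is bounded by a computable function of $\kappa$.

A \emph{program} is a sequence of $L$ instructions $(x,\pi^0,\pi^1)$, where $x$ is a Boolean variable and $\pi^0,\pi^1$ are permutations of $[5]$. It starts in state $1$. An instruction changes the state $u$ to $\pi^c(u)$, where $c$ is the value of $x$. The program \emph{accepts} if it ends in state $2$.

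\begin{theorem}[Barrington~\cite{Barrington89}, with formula balancing~\cite{Spira71}]\label{thm:barrington}
Every Boolean formula can be converted in polynomial time into a program that accepts exactly its satisfying assignments.
\end{theorem}

\begin{theorem}[Kannan~\cite{Kannan87}]\label{thm:ilp}
Given an integer linear program with $k$ variables and encoding length $S$, we can find a feasible solution or report that none exists in $k^{O(k)}S^{O(1)}$ time.
\end{theorem}

Finally, SH states that for no $\varepsilon>0$ can satisfiability of CNF formulas of length $L$ be decided in $2^{O(L^{1-\varepsilon})}$ time~\cite{SH26}. We use it only in \Cref{sec:width}.

\section{Optimal computation of safe paths}\label{sec:algo}

We represent the decompositions with exactly $k$ paths in one layered graph. Trying $k=1,2,\dots$ finds the optimum, and the safe paths are then read from this graph by backward sweeps.

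\subsection{Data structures}

\subparagraph{Candidate weights.} If $f$ takes more than $2^k$ distinct values, there is no decomposition with $k$ paths. Otherwise, following~\cite{Kloster18}, call a \emph{system} a list of $k$ equations of the form $\sum_{j\in X}w_j=a$, where $X\subseteq[k]$ and $a$ is a value of $f$. Repetitions are allowed. A system is described by $2k^2$ bits. For every system that has a solution in positive integers, we compute one by \Cref{thm:ilp} and call it a \emph{candidate}.

\begin{lemma}\label{lem:candidate}
If $P_1,\dots,P_k$ are the paths of a decomposition, then they also form a decomposition with some candidate as their weights.
\end{lemma}
\begin{proof}
Each edge gives one equation on the weights of these paths. Choose at most $k$ of the equations whose left sides span all the left sides. Since the full set of equations is consistent, every solution of the chosen ones solves all of them. The chosen ones form a system with a positive integer solution, and we take its candidate.
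\end{proof}

\subparagraph{States.} Sort the edges as $e_1,\dots,e_m$ by the topological order of their tails. A \emph{state} is a multiset of $k$ pairs $(v,w)$, each standing for a path of weight $w$ that has reached the vertex $v$. In a \emph{start state} all pairs are at $s$, and their weights sum to the flow leaving $s$. If $\lambda\le k$ we allow all such states with weights in $[W]$. Otherwise we allow only those whose weights form a candidate.

A \emph{transition} at step $i$, for $e_i=(u,v)$, moves some pairs of total weight $f(e_i)$ from $u$ to $v$. A \emph{run} consists of a start state and a transition at each of the $m$ steps. By conservation, every run ends with all pairs at $t$, so it traces a decomposition. Conversely, the edges of any path occur in increasing order. So, by \Cref{lem:candidate}, the paths of every decomposition with $k$ paths are traced by some run.

The total weight at a vertex after step $i$ depends only on $f$. If at some step it is positive for more than $k$ vertices, there is no run. Otherwise each step has at most $\binom{kW+k}{k}\le(6W)^k$ reachable states when $\lambda\le k$, and at most $4^{k^2}k^k$ when $\lambda>k$. Each state has at most $2^k$ transitions. A forward and a backward sweep find the states and transitions that lie on runs, and we keep only those.

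\subsection{Algorithm}

Let $k$ now be the optimum, and fix one minimum decomposition $P_1,\dots,P_k$. Every safe path is a subpath of some $P_j$. For $P_j=g_1\cdots g_r$, let $R_j(a)$ be the largest $b$ such that $g_a\cdots g_b$ is safe. Equivalently, $R_j(a)$ is the minimum over all runs of the largest $b$ such that some pair travels along $g_a\cdots g_b$.

Consider a step $i$, and let $g_a$ be the last edge of $P_j$ among $e_1,\dots,e_i$. A \emph{marked state} is a state after step $i$ in which a nonempty set of the pairs at the head of $g_a$ is marked. Its \emph{value} is the minimum, over all ways of completing the run, of the largest $b\ge a$ such that a marked pair continues along $g_{a+1}\cdots g_b$.

After step $m$ all values equal $r$. For an earlier step we try every transition on $e_{i+1}$. If $e_{i+1}=g_{a+1}$, the marks remain on the marked pairs that move. Otherwise they remain on the marked pairs that do not move. The transition yields $a$ if no mark remains, and the value of the new marked state otherwise. We take the minimum over the transitions.

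Finally, $R_j(a)$ is the least value of a marked state obtained by making a transition on $g_a$ and marking exactly the pairs that move.

\subsection{Correctness and Analysis}

The recurrence removes a mark exactly when its pair can no longer follow $P_j$, so it computes the values as defined. The formula for $R_j(a)$ holds because the possible completions of a run depend only on its current state. Marking multiplies the number of states by at most $2^k$, and there is one sweep for each $j$.

Every maximal safe path is one of the at most $km$ paths $g_a\cdots g_{R_j(a)}$. One backward scan for each pair $j,j'$ tells us how far $P_{j'}$ follows $P_j$ from each common edge. With this, we can list in $O(k)$ time the paths $P_{j'}$ that contain a given $g_a\cdots g_{R_j(a)}$. It is maximal exactly when it has no safe extension by one edge inside any of them, which we read from $R_{j'}$. We report it only for the least index of a path containing it, as a triple $(j,a,R_j(a))$. This takes $O(k^2m)$ time in total, and gives the following.

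\begin{theorem}\label{thm:algo}
Given a flow graph whose minimum decompositions have $k$ paths, one such decomposition and all maximal safe paths can be reported in $2^{O(k\min\{k,\lambda\})}\lambda^{O(1)}m$ time.
\end{theorem}

\begin{corollary}\label{cor:converse}
If $\FPT=\WP$, then $k$-FD can be solved in $2^{o(k^2)}(m\lambda)^{O(1)}$ time.
\end{corollary}
\begin{proof}
Given the $2k^2$ bits of a system, we can compute its candidate and test for a run with these weights in $k^{O(k)}(m\lambda)^{O(1)}$ time. We convert this test into a circuit with $2k^2$ inputs and size $k^{O(k)}(m\lambda)^{O(1)}$, and apply \Cref{thm:adf}(b). Doing so for every number of paths up to $k$ decides the instance, by \Cref{lem:candidate}.
\end{proof}

\section{Lower bound for general DAGs}\label{sec:main}

Fix positive integers $q,\beta$ and a program with $L$ instructions over variables $x_{i,b}$, where $i\in[q]$ and $0\le b<\beta$. We build a flow graph that has a decomposition with
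\[k=2q+3\beta+19\]
paths exactly when the program accepts some assignment. Thus $q\beta$ variables cost only $O(q+\beta)$ paths.

\subsection{Approach}

Each of $q$ \emph{registers} is a fixed amount of flow that must be split between two paths. The way it is split encodes $\beta$ bits. Since a path keeps its weight from $s$ to $t$, these bits can be read any number of times with the same result. To read them, we require the lighter path to be completed to a fixed sum by \emph{tokens}, whose weights are close to powers of two. All registers share the same tokens.

The state diagram of the program is also part of the graph, and its edges all carry the same flow $Q$. One path, the \emph{key}, carries this flow alone. On the other edges of the diagram it is split as $(Q-1)+1$. An edge whose label disagrees with the stored bit can be crossed only with the help of a path of weight $1$. So the key has to follow the computation.

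\subsection{Construction}

Let $D=2^{\beta+2}$ and $Q=6D$. We build the graph from left to right. A \emph{lane} is an edge that is started at one stage of the construction and ended at a later one. A \emph{check} on a set of lanes with \emph{target} $T$ is built as follows. The lanes end at a new vertex. Two edges lead from it to a second new vertex: the \emph{target edge} with flow $T$, and the \emph{bypass edge} with the remaining flow. From the second vertex we start new lanes with the same flows and names as the old ones.

\begin{enumerate}
\item \textbf{Start.} From $s$ we start $q$ \emph{register lanes} of flow $5D$. For each $0\le b<\beta$ we also start three \emph{token lanes}: a \emph{plain} one of flow $4\cdot2^b$, and two \emph{special} ones of flows $4\cdot2^b+1$ and $4\cdot2^b-1$. We create the \emph{nodes} $(0,u)$ for $u\in[5]$. Node $(0,1)$ receives three edges from $s$, with flows $Q,Q-1,1$. Each of the other four receives four edges from $s$, with flows $Q-1,Q-1,1,1$.

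\item \textbf{Loading.} For each $i\in[q]$ in turn, we add a check with target $2D$ on register lane $i$ and all the plain token lanes.

\item \textbf{Instructions.} For $j=1,\dots,L$, let the $j$th instruction be $(x_{i,b},\pi^0,\pi^1)$. For each $u\in[5]$ and $c\in\{0,1\}$ in turn, we start a \emph{program lane} of flow $Q$ at node $(j-1,u)$, pass it through a \emph{test}, and end it at node $(j,\pi^c(u))$. The test is a check with target $2D+c$ on the following lanes:
\begin{itemize}
\item this program lane and register lane $i$;
\item the plain token lanes other than that of flow $4\cdot2^b$;
\item the special token lane of flow $4\cdot2^b+(2c-1)$.
\end{itemize}

\item \textbf{End.} All register and token lanes end at $t$. Node $(L,2)$ sends three edges to $t$, with flows $Q,Q-1,1$. Each other node $(L,u)$ sends four, with flows $Q-1,Q-1,1,1$.
\end{enumerate}

Since $\pi^0$ and $\pi^1$ are permutations, every node receives and sends flow $2Q$. Hence this is a flow graph. It has $O(\beta(q+L))$ edges. The token lanes in any check have total flow at most $D-3$, so no flow value exceeds $10D$, and $\lambda\le\beta+6$.

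\subsection{Correctness}

We say that a decomposition \emph{encodes} an assignment if, in every test that reads a variable $x_{i,b}$, the special token lane brings in a single path, and this path takes the target edge exactly when $x_{i,b}=1$.

\begin{lemma}\label{lem:sound}
Every decomposition has at least $k$ paths. A decomposition with exactly $k$ paths encodes an assignment accepted by the program.
\end{lemma}
\begin{proof}
Register lane $i$ leads from $s$ directly to its loading check. The two edges of that check have flows $2D$ and $4D-4$, both less than $5D$. So the lane carries at least two paths. There are $3\beta+19$ other edges leaving $s$, which gives at least $k$ paths.

Suppose there are exactly $k$. Then register lane $i$ starts with two paths, of weights $z_i\le z_i'$, and every other edge leaving $s$ carries one path. We call the paths that start in token lanes \emph{tokens}, those of weight $1$ \emph{units}, and those of weight $Q$ or $Q-1$ \emph{heavy}. The \emph{key} is the unique path of weight $Q$. We show by induction along the construction that:
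\begin{enumerate}[(i)]
\item every token lane carries a single token;
\item every register lane carries the two paths it started with;
\item every program lane carries either the key alone, or a path of weight $Q-1$ and a unit.
\end{enumerate}

Consider the loading check of register $i$. Its target edge cannot carry $z_i'\ge5D/2$, and the tokens alone cannot fill it. So it carries $z_i$ and some plain tokens, and
\begin{equation}\label{eq:load}
z_i=2D-4y_i\qquad\text{for an integer }0\le y_i<2^\beta .
\end{equation}
In particular $z_i>D$ and $z_i'\ge3D$. We define $x_{i,b}$ to be bit $b$ of $y_i$.

Next consider the exit of any check. A heavy path, if present, fits only in the program lane. This leaves room $0$ or $1$ there. In the latter case the room must be filled by the unit, since all other paths weigh at least $3$. The two register paths are too heavy for token lanes, so they enter the register lane and fill it. There remain as many tokens as token lanes, and each lane needs a path. Thus (i)--(iii) are preserved.

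At a node $(j,u)$ with $j<L$, exactly two heavy paths arrive, and all other arriving paths are units. Each of the two outgoing lanes has room for only one heavy path, so (iii) holds for both. This completes the induction.

Now consider a test for $x_{i,b}$ and the value $c$. Its target edge has flow at most $2D+1$, so it carries neither $z_i'$ nor a heavy path. The tokens and the unit together weigh less than $D$, so it carries $z_i$. Let $y$ be the $\beta$-bit number whose bits indicate the tokens on the target edge. Its bit $b$, which we call $x$, indicates the special token. Let $\eta\in\{0,1\}$ indicate whether a unit is on the target edge. Then
\[z_i+4y+(2c-1)x+\eta=2D+c.\]
The number $c-(2c-1)x$ equals $[x\neq c]$, that is, $1$ if $x\ne c$ and $0$ otherwise. By \eqref{eq:load} we get $4(y-y_i)=[x\neq c]-\eta$. The right side has absolute value at most $1$, so both sides vanish:
\begin{equation}\label{eq:test}
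y=y_i,\qquad x=x_{i,b},\qquad \eta=[x_{i,b}\neq c].
\end{equation}
Hence the decomposition encodes our assignment.

When the key passes through a test, no unit is present, so \eqref{eq:test} gives $c=x_{i,b}$. The key starts at $(0,1)$, and therefore visits the nodes given by the computation of the program. It can reach $t$ only from $(L,2)$, so the program accepts.
\end{proof}

\begin{lemma}\label{lem:complete}
For every accepted assignment, a decomposition with $k$ paths that encodes it can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $y_i=\sum_bx_{i,b}2^b$. Start two paths of weights $z_i=2D-4y_i$ and $5D-z_i$ in register lane $i$, and one path on each other edge leaving $s$. Route the key along the computation. Every other program lane gets a path of weight $Q-1$ and a unit.

In a check on register $i$, send $z_i$ and the tokens given by the bits of $y_i$ along the target edge. In a test with $c\neq x_{i,b}$, add the unit, which is present because the key does not use that lane. These weights sum to the target. All remaining paths take the bypass edge, and afterwards every path returns to its lane. The key ends at $(L,2)$, so the paths arriving at each node $(L,u)$ match its edges to $t$.
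\end{proof}

\subsection{Analysis}

A \emph{bit bound} is a nondecreasing, polynomial-time computable integer function $\Lambda$ such that $7\le\Lambda(k)\le k$ and $\Lambda(k+1)\le2\Lambda(k)$ for all large $k$. Examples are $\Lambda(k)=7$, $\lceil\log_2k\rceil$ and $k$.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be any bit bound. Unless $\FPT=\WSAT$, neither of the following can be solved in $2^{o(k\Lambda(k))}m^{O(1)}$ time on flow graphs with $\lambda\le\Lambda(k)$:
\begin{enumerate}[(a)]
\item $k$-FD;
\item deciding whether a given path of two edges is safe, given also a minimum decomposition, which has $k$ paths.
\end{enumerate}
In particular, neither can be solved in $2^{o(k^2)}(m\lambda)^{O(1)}$ time on general flow graphs.
\end{theorem}
\begin{proof}
(a) Let $\varphi$ be a formula with $N$ variables, and convert it into a program by \Cref{thm:barrington}. Let $k_0\ge70$ be a constant from which the conditions on $\Lambda$ hold. Choose the least $K\ge k_0$ with $K\Lambda(K)\ge98N$. Then $K\ge\sqrt N$, and minimality gives $K\Lambda(K)=O(N)$. Put
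\[\beta=\lfloor\Lambda(K)/7\rfloor\ge\Lambda(K)/14,\qquad q=\lfloor(K-3\beta-19)/2\rfloor\ge K/7 .\]
Then $q\beta\ge N$, so the construction can hold all the variables. Also $\lambda\le\beta+6\le\Lambda(K)$. The number $2q+3\beta+19$ equals $K$ or $K-1$. In the latter case we add an edge from $s$ to $t$ with flow $1$, which needs one more path.

By \Cref{lem:sound,lem:complete}, the graph has a decomposition with at most $K$ paths exactly when $\varphi$ is satisfiable. Its size is polynomial in $|\varphi|$. An algorithm as in the statement would thus decide $\varphi$ in $2^{o(N)}|\varphi|^{O(1)}$ time, and \Cref{thm:adf}(a) gives $\FPT=\WSAT$.

(b) Apply the same construction to $\neg x_0\vee\varphi$, where $x_0$ is a new variable. Start the program with an extra instruction that reads $x_0$ and has two identity permutations. The all-zero assignment is accepted, so \Cref{lem:sound,lem:complete} provide a minimum decomposition, with $K$ paths.

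Let $p$ consist of the special token lane entering the first test, followed by the bypass edge of that test. A decomposition encoding an assignment contains $p$ exactly when $x_0=0$. By the two lemmas, $p$ is safe exactly when no accepted assignment has $x_0=1$, that is, when $\varphi$ is unsatisfiable. We conclude as in (a).
\end{proof}

Since $W^{O(1)}=2^{O(\Lambda(k))}$, the theorem also holds when the flow is written in unary.

\section{Lower bound for DAGs of width two}\label{sec:width}

The graphs of \Cref{sec:main} keep the registers apart in parallel lanes. We now show that a nearly quadratic exponent is needed even when no such separation is possible.

\subsection{Generating sets and chains}

A multiset $Z$ of positive reals \emph{generates} $A$ if every element of $A$ is the sum of a submultiset of $Z$, called a \emph{representation}. We use the following reduction from~\cite{Grigorjew24}. For $A=\{a_1,\dots,a_p\}$, let $F=1+\sum_ja_j$. The \emph{chain} of $A$ has vertices $v_0,\dots,v_p$ and two edges from $v_{j-1}$ to $v_j$: an \emph{upper} edge of flow $a_j$ and a \emph{lower} edge of flow $F-a_j$. It has width two.

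Given representations that use $k$ generators in total, we route one path per generator along the upper edges of the numbers it helps to represent, and along lower edges elsewhere. One more path on the lower edges completes a decomposition. Conversely, in any decomposition the paths that use an upper edge generate $A$. Their total weight is less than $F$, so there is at least one other path. Thus $k$ generators correspond to $k+1$ paths.

We also need a standard observation on rapidly growing sequences.

\begin{lemma}\label{lem:super}
Let each of $a_1,\dots,a_k>0$ exceed the sum of the earlier ones. Let $Z$ have at most $k$ elements, and let $X_j\subseteq Z$ represent $a_j$ for each $j$. Then $Z$ has exactly $k$ elements, and they can be numbered so that $a_j-\sum_{j'<j}a_{j'}\le z_j\le a_j$.
\end{lemma}
\begin{proof}
The elements of $X_1\cup\dots\cup X_{j-1}$ sum to at most $\sum_{j'<j}a_{j'}<a_j$, so $X_j$ contains a new element. As $|Z|\le k$, it contains exactly one, which we call $z_j$. The bounds follow.
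\end{proof}

\subsection{Construction}

Let $\varphi$ be a CNF formula whose variables are arranged in at most $\rho$ groups of at most $\rho$ variables, such that each clause meets at most four groups. Let $h$ be the least power of two with $h\ge8\rho$.

\subparagraph{Tokens.} Let $d_b=8^bh$ for $b\in[h]$. The \emph{tokens} are
\[1,\,2,\,4,\,\dots,\,h/2,\quad d_1,\ 2d_1+1,\quad\dots,\quad d_h,\ 2d_h+1,\]
and $\tau$ is their sum. The tokens before $d_b$ sum to less than $2h+\frac37d_b<d_b$. Hence each token exceeds the sum of the earlier ones.

We write numbers as $\theta+\sum_bu_bd_b$, with a \emph{low digit} $0\le\theta<8h$ and \emph{digits} $0\le u_b<8$. This expression is unique. In a sum of distinct tokens, $u_b\ge2$ holds exactly when $2d_b+1$ is used. So a number is a sum of distinct tokens if and only if
\begin{equation}\label{eq:digits}
u_b\le3\ \text{ for all }b,\qquad\text{and}\qquad0\le\theta-|\{b:u_b\ge2\}|<h.
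\end{equation}
In particular, its low digit is then at most $2h-1$.

\subparagraph{Cells.} Split $[h]$ into four \emph{blocks} of size $h/4\ge2\rho$. A \emph{cell} is a pair $(i,b)$ of a \emph{row} $i$ and a \emph{column} $b$ from the same block. In each block we give every literal its own cell, placing the literals of one group in one row. Let $r_i=8^i\tau$ for $i\in[h]$.

\subparagraph{Constraints.} A \emph{constraint} is a pair $(C,\theta)$, where $\theta\in\{1,h\}$ and $C$ is a set of cells that uses at most one row of each block. If $I$ is the set of these rows, the \emph{number} of the constraint is
\[\sum_{i\in I}r_i+\theta+\sum_{(i,b)\in C}d_b .\]
For Boolean values on the cells, $(C,1)$ \emph{holds} if at most one cell of $C$ is true, and $(C,h)$ \emph{holds} if at least one is. We impose the following constraints.
\begin{itemize}
\item For each variable $x$ and each ordered pair of distinct blocks, let $C$ consist of the cell of $x$ in the first block and the cell of $\neg x$ in the second. We impose $(C,1)$ and $(C,h)$.
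\item For each clause, we assign the groups it meets to distinct blocks, let $C$ consist of the cells of its literals in the assigned blocks, and impose $(C,h)$.
\end{itemize}
Any two copies of $x$ are both opposite to the copy of $\neg x$ in a third block. So the first family says exactly that the cells of the literals describe one assignment. The second says that this assignment satisfies $\varphi$.

\subparagraph{The instance.} The set $A$ consists of the tokens, $\tau$, the numbers $r_i$, the numbers of the constraints, and a \emph{guard} $r_i+N_i$ for each row $i$. Here $N_i$ is $\tau$ minus the sum of $d_b$ over the columns $b$ in the block of $i$. Let $k=3h+\log_2h$, which is the number of tokens plus the number of rows. Then $k=\Theta(\rho)$, and all numbers in $A$ and in its chain are $2^{O(\rho)}$.

\subsection{Correctness and Analysis}

\begin{lemma}\label{lem:genset}
Generating $A$ takes at least $k$ elements. If $k$ positive reals generate $A$, then $\varphi$ is satisfiable. If $\varphi$ is satisfiable, then $k$ distinct positive integers generate $A$.
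\end{lemma}
\begin{proof}
Let $Z$ generate $A$ with $|Z|\le k$, and fix representations. Apply \Cref{lem:super} to the tokens followed by $r_1,\dots,r_h$. It shows that $|Z|=k$. Let $\zeta_i$ be the generator belonging to $r_i$. Since $\sum_{i'<i}r_{i'}=(r_i-8\tau)/7$, we have
\[r_i\ \ge\ \zeta_i\ \ge\ r_i-\tau-\sum_{i'<i}r_{i'}\ \ge\ 7\tau .\]
So $\tau$ is represented by the other generators. Each of these is at most its token, and hence equals it. Let $X_i$ be the representation of $r_i$, and let $\sigma_i$ be the sum of the tokens in $X_i$.

We claim the following, for any set $I$ of at most four rows and any $0\le\delta\le\tau$:
\begin{equation}\label{eq:claim}
\text{if $Y$ represents }\delta+\sum_{i\in I}r_i,\text{ then the tokens in $Y$ sum to }\delta+\sum_{i\in I}\sigma_i .
\end{equation}
Let $\sigma$ be the sum of the tokens in $Y$. Let $\mu_i\in\{-4,\dots,1\}$ be the number of occurrences of $\zeta_i$ in $Y$, minus the number of sets $X_{i'}$ with $i'\in I$ that contain it. Then
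\[\sum_{i\in[h]}\mu_i\zeta_i=\delta+\sum_{i\in I}\sigma_i-\sigma\ \in\ [-\tau,5\tau].\]
If $i$ were the largest index with $\mu_i\ne0$, the left side would have absolute value at least
\[\zeta_i-4\sum_{i'<i}r_{i'}\ \ge\ r_i-\tau-5\sum_{i'<i}r_{i'}=\frac{2r_i+33\tau}{7}\ \ge\ 7\tau .\]
So all $\mu_i$ vanish, which proves \eqref{eq:claim}.

By \eqref{eq:claim} applied to the guard, $N_i+\sigma_i$ is a sum of distinct tokens. The number $N_i$ has low digit $2h-1$, digit $2$ in the columns of the block of $i$, and digit $3$ elsewhere. Adding $\sigma_i$ causes no carry. So by \eqref{eq:digits}, $\sigma_i$ has low digit $0$, digits at most $1$ in its block, and digits $0$ elsewhere. That is,
\begin{equation}\label{eq:sigma}
\sigma_i=\sum_{b\text{ in the block of }i}x_{i,b}\,d_b\qquad\text{with }x_{i,b}\in\{0,1\}.
\end{equation}
We take $x_{i,b}$ as the value of the cell $(i,b)$.

For a constraint $(C,\theta)$ with rows $I$, \eqref{eq:claim} shows that
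\begin{equation}\label{eq:constraint}
\theta+\sum_{(i,b)\in C}d_b+\sum_{i\in I}\sigma_i
\end{equation}
is a sum of distinct tokens. The rows of $I$ lie in distinct blocks. So this number has low digit $\theta$ and digits at most $2$, with digit $2$ exactly in the columns of the true cells of $C$. If $C$ has $c\le h$ true cells, \eqref{eq:digits} becomes $\theta-h<c\le\theta$. This says precisely that the constraint holds. Hence $\varphi$ is satisfiable.

Conversely, given a satisfying assignment, give the cells the values of their literals, with unused cells false, and define $\sigma_i$ by \eqref{eq:sigma}. Take as generators the tokens and the numbers $r_i-\sigma_i$. By \eqref{eq:digits}, the numbers $\sigma_i$, $N_i+\sigma_i$ and \eqref{eq:constraint} are sums of distinct tokens. This gives representations of $r_i$, of the guards and of the constraint numbers.
\end{proof}

For safety, suppose that every clause of $\varphi$ meets at most three groups. Add $\neg x_0$ to every clause, where $x_0$ is a new variable in its own group. The all-zero assignment satisfies the new formula, and yields a minimum decomposition of its chain.

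Let $(i,b)$ be a cell of $x_0$. Order $A$ so that it starts with $d_b$, followed by the number of a constraint containing $(i,b)$. Let $p$ consist of the first two upper edges. In a minimum decomposition the first upper edge carries only the token $d_b$, because the $\zeta_i$ are too heavy and distinct sets of tokens have distinct sums. By \eqref{eq:claim}, the tokens on the second upper edge sum to \eqref{eq:constraint}, whose digit in column $b$ is $1+x_0$. So they include $d_b$ exactly when $x_0=0$. Every satisfying assignment of the new formula arises from some minimum decomposition. Hence $p$ is safe exactly when $\varphi$ is unsatisfiable.

\begin{theorem}\label{thm:width}
Consider the two problems of \Cref{thm:main} on flow graphs of width two with $\lambda=O(k)$, and \textsc{Generating Set} with largest element $M$.
\begin{enumerate}[(a)]
\item Under SH, for no $\varepsilon>0$ can either flow problem be solved in $2^{O(k^{2-\varepsilon})}m^{O(1)}$ time, even when $m=O(k^2)$. Nor can \textsc{Generating Set} be solved in $2^{O((\log M)^{2-\varepsilon})}|A|^{O(1)}$ time.
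\item A $2^{o(k^2)}m^{O(1)}$ algorithm for either flow problem, or an $M^{o(\log M)}$ algorithm for \textsc{Generating Set}, would decide in $n^{o(\log n)}$ time whether an $n$-vertex graph has a clique of size $\lceil\log_2n\rceil$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Convert a CNF formula of length $L$ into an equisatisfiable 3-CNF formula with $O(L)$ variables and clauses, and group the variables arbitrarily with $\rho=\Theta(\sqrt L)$. Then $k$ and $\log M$ are $\Theta(\sqrt L)$, and $|A|=O(L)$. Any of the three algorithms would decide the formula in $2^{O(L^{1-\varepsilon/2})}L^{O(1)}$ time.

(b) Use $\rho=\lceil\log_2n\rceil$ groups of $\rho$ variables, each group naming a vertex. For every two groups, and every two names that do not form an edge, add a clause forbidding this choice. There are $n^{O(1)}$ clauses, each meeting two groups, and both $k$ and $\log M$ are $\Theta(\log n)$.
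\end{proof}

\section{Complexity of verifying a safe path}

When no minimum decomposition is given, testing safety also involves finding the optimum. Recall that $\Theta_2^p$ is the class of problems solvable in polynomial time with $O(\log n)$ queries to an NP oracle. Safety is in this class. We find the optimum, which is at most $m$, by binary search, and then ask whether some decomposition of that size avoids the path.

For hardness, let $u_1$ and $u_2$ be the vertex cover numbers of two given graphs with at most $n$ vertices. Deciding whether $u_1\ge u_2$ is $\Theta_2^p$-complete~\cite{SV00}. For each graph, translate the $n$ questions ``is there a vertex cover of size at most $j$?'', for $0\le j<n$, into instances of \textsc{Subset Sum}. Multiply each instance by the targets of all the others, so that all have the same target $T$. Add to both lists the \emph{trivial} instance with the single item $T$. List $i$ now has $r=n+1$ instances, of which exactly $u_i$ are negative.

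The \emph{gadget} of an instance with items $a_1,\dots,a_\kappa$ is a check with target $T$. It receives \emph{item edges} of flows $a_1,\dots,a_\kappa$ from $s$, and sends item edges of the same flows to $t$. It also has one incoming and one outgoing \emph{spare edge} of flow $2T$. In the first list the spare edges come from $s$ and go to a common vertex $v$. In the second list they come from $v$ and go to $t$. Let $J$ be the total number of items.

\begin{lemma}\label{lem:max}
A minimum decomposition has $J+r+\max\{u_1,u_2\}$ paths.
\end{lemma}
\begin{proof}
At least $\kappa+1$ paths cross a gadget with $\kappa$ items. If there are exactly $\kappa+1$, their weights are $a_1,\dots,a_\kappa,2T$, and the target edge shows that the instance is positive. Count the paths through the gadgets of the first list, together with the paths starting on item edges of the second list. These are all distinct, so there are at least $J+r+u_1$ paths. Counting from $t$ instead gives at least $J+r+u_2$.

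For the upper bound, let $u=\max\{u_1,u_2\}$, and select $u$ gadgets in each list, including all the negative ones. Use one path for each item. Match the gadgets of the two lists through $v$, selected with selected. The spare flow of a selected pair is carried by two paths of weight $T$. One of them takes the target edges, and all items take the bypass edges. The spare flow of any other pair is carried by one path of weight $2T$, and its target edges are filled by items.
\end{proof}

Let $p$ consist of the item edge entering the trivial gadget of the first list, followed by its target edge. If $u_1<u_2$, we may select this gadget in the construction above, which gives a minimum decomposition avoiding $p$.

Conversely, suppose a decomposition avoids $p$. Then that target edge is filled by paths from the spare edge, which must also carry another path. So at least three paths cross the trivial gadget, and the count in \Cref{lem:max} rises to $J+r+u_1+1$. If the decomposition is minimum, this gives $u_1<u_2$. Hence $p$ is safe exactly when $u_1\ge u_2$, and we have the following.

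\begin{theorem}\label{thm:theta}
Given a flow graph and a path, deciding whether the path is safe is $\Theta_2^p$-complete, even for paths of two edges.
\end{theorem}

\section{Conclusion}

We determined the running time of minimum flow decomposition, and of reporting its safe paths, up to a constant factor in the exponent, assuming $\FPT\neq\WSAT$. The quadratic exponent in the algorithm of Kloster et al.\ has a concrete cause: the weights of $k$ paths can store $\Theta(k^2)$ bits, and a flow graph can evaluate any Boolean formula on them. Under SH a nearly quadratic exponent remains necessary at width two, and for \textsc{Generating Set}.

Our proofs rely on a tight budget of paths. It would be interesting to know whether a $(1+\varepsilon)$-approximation can be found in $2^{o(k^2)}$ times polynomial time. It also remains open whether the bound for width two can be sharpened to exclude $2^{o(k^2)}$ under $\FPT\ne\Wone$, and whether our lower bounds extend to decompositions with negative weights.

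\end{document}
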